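\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,natbib}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Avg}{Avg}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Reg}{\mathcal{C}^{N}}

\begin{document}
\title{Lead Times Determine the Regret of the Overloaded\\ Loss System with Advance Reservations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Customers from several fare classes ask to reserve one of $N$ servers for a future interval, and a controller must answer each request at once. \citet{CLS} showed that the controller can come within $O(N^{1/2+\delta})$ of the fluid reward rate. I determine the optimal gap, up to a factor of $\log^2N$, as an explicit functional of two lead-time distributions. The result allows any joint law of lead time and stay, provided that lead times have finite mean and stays are bounded away from zero and infinity. For power laws I find the exact order. Suppose that the fractions of premium and marginal customers who give at most $x$ notice scale as $x^a$ and $x^b$. If $a<b$, the gap is $\Theta(N^{\gamma}\log^{1-\gamma}N)$, with $\gamma=(b-a)/(2b+1-a)$. Under a regularity condition on stays, it is $\Theta(\log N)$ if $a=b$ and $\Theta(1)$ if $a>b$. The policies use the reservation calendar as a lookahead window in the sense of \citet{Bray}.
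\end{abstract}

\section{Introduction}

\citet{CLS} studied the basic model of selling reusable capacity in advance. A firm has $N$ identical servers, such as rooms or cars. Customers arrive at Poisson times, and each names a future start time and end time. The firm accepts or declines on the spot, and it must honor what it accepts. The fluid relaxation ranks the classes by fare. It accepts all of the premium classes ($H$), part of one marginal class ($L$), and nothing else. \citeauthor{CLS} followed this solution, less a safety margin, and lost $O(N^{1/2+\delta})$ reward per unit time, for any $\delta>0$. To my knowledge, this is still the best general guarantee, and the optimal order of the loss has remained unknown.

Much more is known when customers do not reserve. With exponential service times, \citet{XGK} proved that the optimal loss is $\Theta(\log N)$. \citet{Bray} then showed, for two classes, that a short view of the future reduces it to $O(1)$. His idea is that an overloaded system turns away so many $L$ jobs that it can use them to offset any fluctuation it sees coming. His policy projects the number of idle servers under the hypothesis that all further $L$ jobs are rejected, and it admits an $L$ job when this projection has room to spare. Bray set the reservation problem apart from his own, and he pointed to its square-root gap as a sign of the difference.

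I show that his idea also solves the reservation problem. A calendar of bookings is a view of the future, and the controller gets it for free. But a premium booking is useful foreknowledge only if some marginal customers who want the same period have yet to call. What matters is therefore the supply of late $L$ requests relative to the supply of late $H$ requests. I summarize this comparison in one number, $\Gamma_N$, and prove that the optimal loss lies between constant multiples of $1+\Gamma_N$ and $(1+\Gamma_N)\log^2N$. For example, if all classes share one lead-time distribution, the guarantee improves from $O(N^{1/2+\delta})$ to $O(\log^2N)$. Every polynomial exponent between $0$ and $1/2$ occurs for some pair of lead-time distributions.

Three obstacles separate this setting from Bray's. First, the view of the future is incomplete, since premium customers may keep booking until the last moment. Second, the surplus of $L$ requests may vanish as the service date nears, and the requests do not arrive in order of start time. Third, stays are not memoryless. A correction to today's starts changes a later day's departures, and that change needs a correction of its own. I give two policies. The first is a linear feedback rule that works for all distributions. The second applies Bray's admission test on a geometric sequence of time scales, and it gives the exact order when marginal customers book late.

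Several other works are close. \citet{LR} analyzed class selection without reservations. \citet{LS} proved its asymptotic optimality with reservations, for finitely supported lead times and stays. \citet{LJ} showed that feedback improves on static control in a pricing model with reservations and deterministic service times. \citet{AFS} studied a day-by-day model with overbooking and no-shows, and they found that constant regret requires ample walk-in demand. \citet{BMZ} obtained losses below $\sqrt N$ for general service times, without reservations. The cost of protecting capacity for premium customers who book last goes back to \citet{Littlewood}. As for technique, the separation of variability from uncertainty and the use of a future running minimum originate with \citet{SSX}. Spreading each demand shock linearly over later decisions is the idea of \citet{Jasin}, and it also appears in \citet{LJ}.

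\section{Model}

There are $N$ servers and finitely many classes. Class $k$ pays $r_k>0$ per unit of service time, and the $r_k$ are distinct. A request $\omega=(\tau,d,s)$ has a booking time $\tau\ge0$, a lead time $d$, and a stay $s$. It asks for one server during $[u,u+s)$, where $u=\tau+d$ is its start. The class-$k$ requests form independent Poisson processes with intensities $N\,d\tau\,\nu_k(dd,ds)$. Here $\nu_k$ is a finite measure on $[0,\infty)\times[1,\bar s]$ under which $d$ is integrable. (The lower limit of 1 fixes the unit of time.) The lead time and stay may be dependent.

Let $\rho_k=\int s\,d\nu_k$. I assume that the system is overloaded: there is a marginal class $L$ such that
\[
\rho_H<1<\rho_H+\rho_L,
\]
where $H$ pools the classes with $r_k>r_L$. Write $q=(1-\rho_H)/\rho_L$. Let $\lambda_H$ and $\lambda_L$ be the masses of $\nu_H$ and $\nu_L$. The \emph{booking curves} and their integrals over an interval $I$ are
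\[
F_i(x)=\nu_i(d\le x),\qquad F_i[I]=\int_IF_i(x)\,dx,\qquad i\in\{H,L\}.
\]

An online policy sees each request at its booking time and irrevocably accepts or rejects it, possibly at random. An offline policy sees all requests in advance. In both cases, at most $N$ accepted intervals may contain any one time. If $X_k(t)$ accepted class-$k$ jobs are in service at time $t$, then policy $\pi$ earns
\[
\mathcal R^N_\pi=\liminf_{T\to\infty}\frac1T\E\int_0^T\sum_kr_kX_k(t)\,dt.
\]
Let $\mathcal R^N_{\rm on}$ and $\mathcal R^N_{\rm off}$ be the suprema over the two policy families, and let
\[
\mathcal R^N_{\rm fluid}=N\sum_{k\in H}r_k\rho_k+Nr_L(1-\rho_H).
\]
The \emph{regret} is $\Reg=\mathcal R^N_{\rm fluid}-\mathcal R^N_{\rm on}$. Following \citet{Bray}, I split it into a variability cost, $\Reg_{\rm vol}=\mathcal R^N_{\rm fluid}-\mathcal R^N_{\rm off}$, and an uncertainty cost, $\Reg_{\rm unc}=\mathcal R^N_{\rm off}-\mathcal R^N_{\rm on}$.

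Throughout, $N$ is large, and $c$ and $C$ are positive constants that do not depend on $N$. An event has \emph{high probability} if it fails with probability $O(1/N)$. For a nonnegative process $V$, write $\Avg(V)=\limsup_TT^{-1}\int_0^T\E V(t)\,dt$.

Call a request an \emph{error} if it belongs to $H$ and is rejected, or if it pays less than $r_L$ and is accepted. Let $Z(t)$ be the number of errors whose intervals contain $t$, and let $Y(t)$ be the number of idle servers.

\begin{lemma}[Idleness and errors]\label{l:waste}
Every policy, online or offline, satisfies
\[
c\Avg(Y+Z)\le\mathcal R^N_{\rm fluid}-\mathcal R^N_\pi\le C\Avg(Y+Z).
\]
\end{lemma}

So the question is how few servers the controller can leave idle while still honoring almost every premium request.

\section{Results}

Stand at booking time $\tau$, and look at the future window $\tau+I$. It will receive about $NF_H[I]$ more premium starts, with standard deviation $\sqrt{NF_H[I]}$. The controller has about $NF_L[I]$ marginal requests left with which to react. As the window shrinks, the second quantity falls faster than the standard deviation, and the two meet at roughly $F_H[I]/F_L[I]$. This suggests that the largest fluctuation the controller cannot offset is
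\[
\Gamma_N=\sup_I\ \min\Big\{\frac{F_H[I]}{F_L[I]},\ \sqrt{NF_H[I]}\Big\}.
\]
The supremum is over the intervals $I\subset[0,\infty)$ of length at most 1 with $F_H[I]>0$. The ratio is infinite if $F_L[I]=0$, and an empty supremum is zero.

\begin{thm}[Regret for general booking curves]\label{t:general}
The regret satisfies
\[
c\,(1+\Gamma_N)\ \le\ \Reg\ \le\ C\min\big\{(1+\Gamma_N)\log^2N,\ \sqrt N\big\}.
\]
\end{thm}

\begin{corollary}[Who books last]\label{c:last}
If $F_H\le CF_L$, then $\Reg=O(\log^2N)$. If $F_H>0=F_L$ on an interval of positive length, then $\Reg=\Theta(\sqrt N)$.
\end{corollary}

The first case applies when all classes have the same lead-time distribution. One of the two cases always applies when lead times take finitely many values, as in \citet{LS}. The square-root rate is then necessary exactly when the shortest $H$ lead time is less than the shortest $L$ lead time.

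The next theorem removes the logarithmic slack for power laws. Say that \emph{stays are regular} if the stay of an $L$ request is independent of its lead time and has a density $g$ of bounded variation. This condition places no restriction on the other classes.

\begin{thm}[Exact regret for power laws]\label{t:power}
Suppose that $F_H(x)=\Theta(x^a)$ and $F_L(x)=\Theta(x^b)$ as $x\downarrow0$, where $a,b\ge0$.
\begin{enumerate}
\item[(i)] If $a<b$, then $\Reg=\Theta(N^\gamma\log^{1-\gamma}N)$, where $\gamma=\dfrac{b-a}{2b+1-a}$.
\item[(ii)] If $a=b$ and stays are regular, then $\Reg=\Theta(\log N)$.
\item[(iii)] If $a>b$ and stays are regular, then $\Reg=\Theta(1)$. Here $F_H(x)=O(x^a)$ suffices.
\end{enumerate}
\end{thm}

For example, let the marginal customers have exponential lead times and regular stays. If some fraction of the premium customers are walk-ins, the regret is $\Theta(N^{1/3}\log^{2/3}N)$. If their lead times are exponential, with any mean, it is $\Theta(\log N)$. If their lead times are Erlang with two phases, it is bounded. Thus the order of the regret depends on the last customers to book, and the mean lead times play no role.

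\begin{corollary}[Variability is cheap]\label{c:vol}
We always have $\Reg_{\rm vol}=O(\log^2N)$. If the stay of an $L$ request has a density of bounded variation, then $\Reg_{\rm vol}=O(1)$. Hence $\Reg_{\rm unc}=\Theta(\Reg)$ in cases (i) and (ii) of Theorem \ref{t:power}.
\end{corollary}

In those two cases, therefore, the rates also hold against the offline benchmark.

\section{Bounding Regret from Below}

The lower bounds come from the following inequalities. The second formalizes the window argument above. The third adds a logarithm, because a unit of time contains many short windows and the controller must guard against a surge in each.

\begin{proposition}[Unavoidable waste]\label{p:lower}
Under every online policy, $\mathcal W=\Avg(Y+Z)$ satisfies the following.
\begin{enumerate}
\item[(a)] $\mathcal W\ge c$.
\item[(b)] $\mathcal W\ge c\sqrt{NF_H[I]}-NF_L[I]$, if $I$ has length at most 1 and $NF_H[I]\ge1$.
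\item[(c)] $\mathcal W\ge c\sqrt{NF_H[I]\log(1/y)}-NF_L[I]$, if $I=(0,y]$, $y\le c$, and $NF_H[I]\ge1$.
\end{enumerate}
\end{proposition}

\begin{corollary}[Lower bounds]\label{c:lower}
We have $\Reg\ge c(1+\Gamma_N)$. For the booking curves of Theorem \ref{t:power} with $a\le b$, we also have $\Reg\ge cN^\gamma\log^{1-\gamma}N$.
\end{corollary}

\section{Bounding Regret for General Booking Curves}\label{s:general}

It is convenient to ignore the capacity constraint at first. A \emph{plan} is an online rule that selects every $H$ request, some $L$ requests, and no others. A plan may also select simulated \emph{dummy} jobs, provided that the expected number of them that end after time 0 is $O(N)$. Let $X(t)$ be the number of selected jobs, real or dummy, whose intervals contain $t$.

\begin{lemma}[From plans to policies]\label{l:plan}
Suppose that a plan satisfies $X\le N$ throughout $[1,N]$ on a high-probability event $\mathcal G$. If $\E\big(\ind_{\mathcal G}\int_1^N(N-X(t))\,dt\big)=O(Nm)$ for some $m=m(N)\ge1$, then $\Reg=O(m)$.
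\end{lemma}

\subsection{Algorithm}

Assume for now that $F_L(x)>0$ for all $x>0$. Let $\eta_H$ and $\eta_L$ be the intensity measures of the $H$ and $L$ requests, and let $\eta=\eta_H+\eta_L$. Fix a parameter $m\ge1$ with $m=o(N)$.

The Cancel With Latecomers (CWL) plan offsets each selected job by slightly changing the selection probabilities of later $L$ requests. The change that job $\omega$ makes for request $\omega'$ is a deterministic number $\phi(\omega,\omega')$, which is zero unless $\omega'$ books after $\omega$. Its main part removes one expected start from the next $m$ marginal starts that are still unbooked. For a job with lead time $d$, these starts span a period of length $\ell(d)$, where
\[
N\int_d^{d+\ell(d)}F_L(x)\,dx=m.
\]
The rest of $\phi$ offsets the resulting changes in departures. The proof of Lemma \ref{l:kernel} gives the formula.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
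\textbf{Algorithm: Cancel With Latecomers (CWL)}
\begin{enumerate}
\item Select every $H$ request.
\item Select an $L$ request $\omega'$ with probability $p(\omega')$, the point of $[0,1]$ closest to
\[
q-\frac{3m}{N\rho_L}+\int\phi(\omega,\omega')\,M(d\omega).
\]
Here $M$ is the counting measure of the selected requests minus $\eta_H+p\,\eta_L$.
\end{enumerate}
\end{minipage}}
\end{center}

Between bookings, $p$ solves a Volterra equation with a bounded kernel and a Lipschitz nonlinearity. So it is uniquely defined and predictable.

\subsection{System Dynamics}

Let $\ind_\omega(t)$ indicate that the interval of $\omega$ contains $t$. The effect of $\omega$ on the calendar, net of the corrections it triggers, is
\[
\varrho_\omega(t)=\ind_\omega(t)+\int\phi(\omega,\omega')\ind_{\omega'}(t)\,\eta_L(d\omega').
\]
Both this residual and the corrections themselves must be small. One quantity controls the two:
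\[
\sigma^2=m\log N+N\int\ell\,dF_H.
\]

\begin{lemma}[Cancellation kernel]\label{l:kernel}
There is a kernel $\phi$ with $|\phi|\le C/m$ and $|\varrho|\le C$ such that, for all $t$ and $\omega'$,
\[
\int\varrho_\omega(t)^2\,\eta(d\omega)+m^2\int\phi(\omega,\omega')^2\,\eta(d\omega)\le C\sigma^2.
\]
Moreover, $\sigma^2\le C(1+\Gamma_N)\,m\log N$ whenever $m\ge\Gamma_N$. The constants do not depend on $m$.
\end{lemma}

The difficult case is that of lattice stays. A correction then returns in every later period without spreading out. The kernel damps this echo by blurring each correction with a truncated Cauchy density.

\subsection{Proof of Theorem \ref{t:general}}

The upper bound needs two propositions.

\begin{proposition}[CWL regret]\label{p:cwl}
There is a constant $A_0$ such that $m^2\ge A_0\sigma^2\log N$ implies $\Reg=O(m)$.
\end{proposition}

\begin{proposition}[Static regret]\label{p:static}
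For all booking curves, $\Reg=O(\sqrt N)$.
\end{proposition}

Let $d_*=\inf\{x:F_L(x)>0\}$. If $\nu_H(d<d_*)>0$, then $\Gamma_N=\Theta(\sqrt N)$, and Proposition \ref{p:static} suffices. Otherwise, subtract $d_*$ from all $H$ and $L$ lead times. This moves every relevant interval by the same amount, leaves $\Gamma_N$ unchanged, and makes $F_L$ positive on $(0,\infty)$. Now let $m$ be a large multiple of $(1+\Gamma_N)\log^2N$. Since $\Gamma_N\le\sqrt{N\lambda_H}$, we have $m=o(N)$. Lemma \ref{l:kernel} verifies the hypothesis of Proposition \ref{p:cwl}, so $\Reg=O(m)$. Corollary \ref{c:lower} supplies the lower bound. \qed

\section{Bounding Regret When Marginal Customers Book Late}\label{s:late}

CWL makes deviations of both signs, so it needs a growing buffer. A constant regret requires deviations that almost always fall on the safe side, and Bray's admission test provides them. In this section, until the final proof, assume that stays are regular, $F_L(x)=\Theta(x^b)$, and $F_H(x)=O(x^a)$, with $a\ge b$.

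\subsection{Algorithm}

The Hold, Release, Repeat (HRR) plan divides the booking horizon into stages $0,1,\dots,J$, with ever shorter lead times. Each stage after the first holds slightly more capacity than its premium customers should need. Once they have booked, it releases to its marginal customers whatever the calendar shows to be spare. Released capacity that goes unsold passes to the next stage.

\paragraph{Marginal requests.} Stage $j$ has a lookahead $w_j=w_0\beta^j$ and a stream $L_j$ of marginal requests. The stream has rate $Nl_j$, with $l_j=l_0\zeta^j$, and its lead times lie in $[x_{j+1},x_j]$.
\begin{itemize}
\item If $b>0$, choose $\beta\in(0,1)$ and $c_1>0$ so that $F_L(x)-F_L(\beta x)\ge c_1x^b$ for small $x$. Put $x_j=w_j$, $\zeta=\beta^b$, and $l_j=c_1x_j^b$. Obtain $L_j$ by thinning the $L$ requests with lead times in $(x_{j+1},x_j]$. Put $\alpha=l_0/2$.
\item If $b=0$, then $F_L(0)>0$. Choose $\zeta\in(0,1-q)$ and, if $a>0$, choose $\beta\in(0,1)$ with $\beta^a<\zeta$. Put $x_j=0$ and $l_j=F_L(0)(1-\zeta)\zeta^j$. Obtain the $L_j$ by randomly splitting the $L$ requests with zero lead time. Put $\alpha=qF_L(2w_0)$.
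\end{itemize}
Take $w_0<1/4$ small. Then $0<\alpha<\kappa l_0$ for some $\kappa<1$, and the $L$ requests with lead times above $2w_0$ can be thinned to rate $N(q\lambda_L-\alpha)$. Call these thinned requests, and the $H$ requests with lead times above $2w_0$, the \emph{early} jobs.

\paragraph{Premium requests.} Put $\theta=(\beta^a/\zeta)^{1/2}$, which is less than 1 if $a>b$ and equals 1 if $a=b>0$. Put $e_j=\delta\theta^jl_j$, where $\delta\le\kappa/4$ is small enough that $\sum_{j\ge1}e_j\le\alpha/2$. For a large constant $A$, let $J$ be the largest $j$ with $Ne_jw_j\ge A\log N$. (If $a=b=0$, instead put $\theta=1$, $J=1$, and $w_1=A\log N/(Ne_1)$.)

For $1\le j<J$, let $H_j$ be the $H$ requests with lead times in $(2w_j,2w_{j-1}]$. Let $H_J$ be those with lead times of at most $2w_{J-1}$. Write $Nh_j$ for the rate of $H_j$. Since $h_j\le F_H(2w_{j-1})\le C\theta^{2j}l_j$, we have
\begin{equation}\label{e:scales}
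h_j\le C\theta^je_j,\qquad Ne_jw_j\ge A\log N\quad(1\le j\le J),\qquad Ne_Jw_J=O(\log N),
\end{equation}
where $C$ does not depend on $A$. Also, $J=O(\log N)$, and $J=\Theta(\log N)$ if $a>b$.

\paragraph{Cells.} Stage $j$ divides service time into cells $(u,u+\Delta_j]$, for $u=0,\Delta_j,2\Delta_j,\dots$, where $\Delta_j=n_j/(Nl_j)$. Thus a cell contains $n_j$ starts from $L_j$ on average. Fix a large constant $n$. For $j<J$, put $n_j=n(j+1)$ if $a>b$, and $n_j=n$ if $a=b$. Put $n_J=n\log N$.

\paragraph{Ledgers.} Each stage keeps a ledger of servers, with entries dated in service time. For $1\le j\le J$, the controller simulates in advance a Poisson process of \emph{holds} with rate $N(h_j+e_j)$.
\begin{itemize}
\item Ledger 0 gains one server at the end of every selected job. It loses one at the start of every early job, and one at every hold.
\item Ledger $j\ge1$ gains one server at each of its own holds. It loses one at the start of each $H_j$ job, except that ledger $J$ postdates this entry by $x_J$.
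\end{itemize}
Let $V_j(v,u]$ be the net gain of ledger $j$ from these entries in $(v,u]$. The \emph{reserve} at date $u$ is
\[
R_j(u)=\max_{0\le z\le w_j}\big(-V_j(u,u+z]\big)\quad(j<J),\qquad R_J(u)=0.
\]
For $j<J$, this is the largest drawdown that the ledger would suffer during its lookahead if it rejected every marginal request from now on. Releasing only the excess over this reserve is Bray's test.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Algorithm: Hold, Release, Repeat (HRR)}
\begin{enumerate}
\item Select all early jobs and all other $H$ requests.
\item At the left endpoint $u$ of each stage-$j$ cell, let $B$ be the balance of ledger $j$. Withdraw the quota $\min\{\lceil\kappa n_j\rceil,\,(B-R_j(u))^+\}$.
\item Select the $L_j$ requests that start in this cell, in order of booking, until the quota runs out. Reject all other $L$ requests that are not early.
\item At the right endpoint of the cell, deposit any unused quota in ledger $j+1$. If $j=J$, discard it.
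\end{enumerate}
\end{minipage}}
\end{center}

\paragraph{Initialization.} Simulate the requests that would have booked before time 0. Keep as dummies those that are early or belong to $H$, and those that belong to some $L_j$ and start after time 0. Process them by the same rules. Also select \emph{initial} dummies, whose starts form a Poisson process of rate $\alpha N$ on $(-\bar s,0]$ and whose stays have density $g$. Ledgers $1,\dots,J$ open at zero. Ledger 0 opens at the balance $B_{\rm open}$ that makes identity \eqref{e:ledger} below hold at time 0, for a buffer $K$ to be chosen.

\subsection{System Dynamics}

Let $B_j(t)$ be the balance of ledger $j$ after all entries dated $t$ or earlier. Let $Q_j(t)$ be the quota of the current cell, less the selected $L_j$ jobs that have started in that cell by time $t$. Let $D(t)$ be the number of $H_J$ starts in $(t-x_J,t]$.

\begin{lemma}[Ledger identity]\label{l:ledger}
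HRR is a plan, and its decision on an $L_j$ request does not depend on that request's stay. Until the first discard,
\begin{equation}\label{e:ledger}
N-X(t)=K-D(t)+\sum_{j=0}^J\big(B_j(t)+Q_j(t)\big).
\end{equation}
\end{lemma}

The cap on the quota lets us analyze the ledgers separately. Whatever stage $j$ does, the unused quota of a cell is at most the cap minus the number of $L_j$ requests in that cell, if this is positive. These bounds are independent across cells, so the estimates do not deteriorate from one stage to the next.

\subsection{Proof of Theorem \ref{t:power}}

Two propositions control the right side of \eqref{e:ledger}.

\begin{proposition}[Later ledgers]\label{p:later}
We can take $K=O(1)$ if $a>b$, and $K=O(\log N)$ if $a=b$, so that the following hold on a high-probability event $\mathcal G_1$, for all $t\in[0,N+1]$:
\begin{enumerate}
\item[(a)] nothing has been discarded, $D(t)\le K$, and $B_J(t)-D(t)\ge-K$;
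\item[(b)] $B_j(t)\ge0$ if $1\le j<J$ and $t\ge1$;
\item[(c)] $|B_j(t)|+Q_j(t)\le C\log^2N$ if $1\le j\le J$.
\end{enumerate}
Moreover, $\E(B_j(t)+Q_j(t))^+\le Cn_j(\theta^j+e^{-cn_{j-1}})$ for $1\le j\le J$.
\end{proposition}

\begin{proposition}[First ledger]\label{p:first}
There is a high-probability event $\mathcal G\subset\mathcal G_1$ on which $B_0\ge0$ throughout $[1,N]$. Moreover, $\E\big(\ind_{\mathcal G}(B_0(t)+Q_0(t))\big)\le C$ for all $t\in[1,N]$.
\end{proposition}

Suppose that $a\ge b$. On $\mathcal G$, identity \eqref{e:ledger} gives $X\le N$ throughout $[1,N]$. It also gives
\[
\E\big(\ind_{\mathcal G}(N-X(t))\big)\le K+C+C\sum_{j=1}^Jn_j(\theta^j+e^{-cn_{j-1}}).
\]
If $a>b$, then $\theta<1$ and $n_j=\Theta(j+1)$ for all $j\le J$, so the right side is $O(1)$. If $a=b$, it is $O(J+\log N)=O(\log N)$. Lemma \ref{l:plan} now gives the upper bounds in (ii) and (iii).

Suppose instead that $a<b$, and use CWL with $m=Ny^{b+1}$, where $y\to0$. We have $\ell(d)\le\ell(0)\le Cy$ and
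\[
\ell(d)\le\frac{m}{NF_L(d)}\le\frac{Cy^{b+1}}{\min\{d,1\}^b}.
\]
Split the lead times into $[0,y]$, dyadic intervals between $y$ and 1, and the remainder. This yields
\[
N\int\ell\,dF_H\le CNy^{a+1}\Big(1+\sum_{i\ge0}2^{i(a-b)}\Big)+Cm.
\]
So $\sigma^2\le C(m\log N+Ny^{a+1})$. The hypothesis of Proposition \ref{p:cwl} therefore holds when $y$ is a large multiple of $(\log N/N)^{1/(2b+1-a)}$. For this choice, $m=\Theta(N^\gamma\log^{1-\gamma}N)$, which gives the upper bound in (i). All three lower bounds follow from Corollary \ref{c:lower}. \qed

\section{Conclusion}

Advance reservations do not by themselves impose a square-root loss. The loss is set by the premium demand that remains unknown when the marginal demand runs out. Where marginal customers are still booking, the calendar serves as a lookahead window, and their surplus requests absorb the fluctuations it reveals.

The results leave two gaps. For general distributions, the upper and lower bounds differ by a factor of $\log^2N$. The exact rates in parts (ii) and (iii) of Theorem \ref{t:power} require regular stays, and I make no claim that they hold for lattice stays. I also have not treated unbounded stays, cancellations, or requests for several resources at once.

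\section*{Appendix: Proofs}

I use three standard results.
\begin{itemize}
\item \emph{Bernstein's inequality} \citep{Freedman,vdG}. Consider a discrete-time martingale or a compensated jump process that starts at zero and has jumps of size at most $B$. The probability that its absolute value at a given time is at least $z$, while its predictable variance is at most $v$, is at most $2\exp(-z^2/(2v+Bz))$.
\item \emph{Kingman's bounds} \citep[see][]{Asmussen}. Consider a random walk or L\'evy process with drift $-\mu<0$ and variance $v$ per unit time. Its supremum has mean at most $v/(2\mu)$. If its unit increment $\xi$ satisfies $\E e^{\vartheta\xi}\le1$ for some $\vartheta>0$, then its supremum exceeds $z$ with probability at most $e^{-\vartheta z}$.
\item \emph{Stone's decomposition} \citep{Stone,Asmussen}. Suppose that a law on $(0,\infty)$ has a density, bounded support, and mean $s_0$. Then its renewal measure differs from $dt/s_0$ on $[0,\infty)$ by a signed measure of finite total variation.
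\end{itemize}

\begin{proof}[Proof of Lemma \ref{l:waste}]
Let $\hat X_k(t)$ count all class-$k$ requests whose intervals contain $t$, and let $Z_k(t)$ count the errors among them. Then
\[
\sum_kr_kX_k=r_LN+\sum_{k\in H}(r_k-r_L)\hat X_k-r_LY-\sum_{k\ne L}|r_k-r_L|Z_k.
\]
Since $\E\hat X_k(t)\to N\rho_k$, the mean of the first two terms tends to $\mathcal R^N_{\rm fluid}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:last}]
We have $\Gamma_N=O(1)$ in the first case and $\Gamma_N=\Theta(\sqrt N)$ in the second.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:vol}]
The offline controller can simulate requests booked before time 0, so that the starts form stationary Poisson processes. Only finitely many of these, in expectation, affect the period after time 0. It can then pretend that each $L$ request books at its start, and that each $H$ request books one time unit before its start. It rejects the finitely many $H$ requests that start before time 1. This creates an online instance with the same fluid value, in which $F_L\equiv\lambda_L$ and $F_H$ vanishes on $[0,1)$. Apply Corollary \ref{c:last} and Theorem \ref{t:power}(iii) to that instance.
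\end{proof}

\begin{proof}[Proof of Proposition \ref{p:lower}]
(a) We may assume that $\Avg(Y)\le N/2$. Accepted jobs then end at a long-run rate of at least $N/(2\bar s)$. Let $\lambda$ be the total mass of the $\nu_k$. Among all requests, the ends that are followed within $\varepsilon/N$ by the start of some request occur at a rate of at most $\lambda^2\varepsilon N$. Take $\varepsilon=1/(4\bar s\lambda^2)$. The remaining accepted ends occur at a rate of at least $N/(4\bar s)$, and each leaves a server idle for $\varepsilon/N$ time units. So $\Avg(Y)\ge\varepsilon/(4\bar s)$.

(b) Let $I=(x,y]$. Fix $\tau$, and call a request \emph{new} if it books after $\tau$. Define the following counts for the window $\tau+I$.
\begin{itemize}
\item $\Xi$ is the number of new $H$ requests that start in it. This is Poisson with mean $\mu=NF_H[I]$.
\item $\Lambda$ is the number of new $L$ requests that start or end in it. We have $\E\Lambda\le2NF_L[I]$.
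\item $\mathcal E$ is the number of errors that start or end in it. Every error lasts at least one time unit, so errors occur at a rate of at most $\mathcal W$. Averaging over $\tau$ thus gives $\Avg(\mathcal E)\le2(y-x)\mathcal W$.
\end{itemize}
The difference $Y(\tau+x)-Y(\tau+y)$ equals the accepted starts in the window minus the accepted ends. Let $\Psi$ be the contribution of the requests booked by $\tau$, minus the number of new $H$ requests that end in the window. Then
\[
|\Xi+\Psi|\le Y(\tau+x)+Y(\tau+y)+\Lambda+\mathcal E.
\]
The policy is online, and no request both starts and ends in the window. So $\Xi$ is independent of $\Psi$. Since $\mu\ge1$, it follows that $\E|\Xi+\Psi|\ge\min_z\E|\Xi-z|\ge c\sqrt\mu$. Averaging over $\tau$ gives $c\sqrt\mu\le4\mathcal W+2NF_L[I]$.

(c) Now let $\Lambda$ and $\mathcal E$ count only starts, so that $\E\Lambda=NF_L[I]$ and $\Avg(\mathcal E)\le y\mathcal W$. Redefine $\Psi$ as $N$ minus the number of jobs that are accepted by $\tau$ and in service at $\tau+y$. No new job ends by $\tau+y$, because $y<1$. Hence
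\[
(\Xi-\Psi)^+\le\mathcal E\qquad\text{and}\qquad\Psi-\Xi\le Y(\tau+y)+\Lambda+\mathcal E.
\]
Condition the second inequality on the history at $\tau$. This gives $\Avg((\Psi-\mu)^+)\le k$, where $k=2\mathcal W+NF_L[I]$. By Markov's inequality, $\Avg(\ind\{\Psi>\mu+2k\})\le1/2$. The first inequality and the independence of $\Xi$ and $\Psi$ now give
\[
y\mathcal W\ge\frac k2\Pr(\Xi\ge\mu+3k)\ge\mathcal W\Pr(\Xi\ge\mu+3k).
\]
Stirling's formula gives $\Pr(\Xi=i)\ge ci^{-1/2}\exp(-(i-\mu)^2/\mu)$ for $i\ge1$. Summing over the first $\lceil\sqrt{\mu+z}\rceil$ integers above $\mu+z$ gives $\Pr(\Xi\ge\mu+z)\ge c\exp(-Cz^2/\mu)$ for $z\ge0$. Since $\mathcal W>0$, we conclude that $k\ge c\sqrt{\mu\log(1/y)}$ when $y$ is small.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:lower}]
By Lemma \ref{l:waste}, it suffices to bound $\mathcal W$. Fix a small $\varepsilon\le1/2$. If $\Gamma_N\le2/\varepsilon$, use Proposition \ref{p:lower}(a). Otherwise, choose $I$ with $F_H[I]\ge\Gamma_NF_L[I]/2$ and $NF_H[I]\ge\Gamma_N^2/4$. Cut it into $\lceil NF_H[I]/(\varepsilon\Gamma_N)^2\rceil$ intervals that share $F_H[I]$ equally. Let $I'$ be the piece with the smallest $F_L[I']$. Then
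\[
(\varepsilon\Gamma_N)^2/2\le NF_H[I']\le(\varepsilon\Gamma_N)^2\qquad\text{and}\qquad NF_L[I']\le2\varepsilon^2\Gamma_N.
\]
Part (b) gives $\mathcal W\ge(c\varepsilon-2\varepsilon^2)\Gamma_N$, which proves the first claim.

For the second, apply part (c) with $y=\varepsilon(\log N/N)^{1/(2b+1-a)}$. Here $NF_H[(0,y]]\to\infty$ and $\log(1/y)\ge c\log N$. So
\[
\mathcal W\ge\big(c\varepsilon^{(a+1)/2}-C\varepsilon^{b+1}\big)N^\gamma\log^{1-\gamma}N.
\]
The coefficient is positive for small $\varepsilon$, since $a\le b$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:plan}]
Run the plan on the requests booked in $[0,N)$. Accept a selected real request if its interval lies in $[1,N]$ and it fits in the calendar. Reject everything else. On $\mathcal G$, every such request fits.

In expectation, $O(N)$ selected jobs meet $[1,N]$ and are either dummies or not contained in $[1,N]$. Since $\Pr(\mathcal G^c)=O(1/N)$, it follows that $\E\int_0^NY\,dt=O(Nm)$.

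Since lead times have finite mean, the expected number of $H$ requests that book in $[0,N)$ and are not contained in $[1,N]$ is $O(N)$. The total number of $H$ requests booked in $[0,N)$ has mean $O(N^2)$ and standard deviation $O(N)$. So the event $\mathcal G^c$ adds $O(N)$ expected errors.

Repeat the construction on each later block of length $N$. Different blocks use disjoint parts of the calendar. The resulting policy has $\Avg(Y+Z)=O(m)$, and Lemma \ref{l:waste} applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:kernel}]
\emph{Step 1: the windows.} The function $\ell$ is nonincreasing, and $\ell(0)\le1/4$ for large $N$. For $i\in\{H,L\}$, let $b_i=\sup_dN\int_d^{d+\ell(d)}F_i$. If $\ell(d)\ge z$, then $NzF_i(d)\le b_i$. The set $\{d:\ell(d)\ge z\}$ is an initial interval, so its $\nu_i$-measure is at most $b_i/(Nz)$. Therefore
\begin{equation}\label{e:cake}
N\int\ell\,dF_i\le\int_0^{1/4}\min\{N\lambda_i,\,b_i/z\}\,dz\le\lambda_i+b_i\log N.
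\end{equation}
We have $b_L=m$, and the definition of $\Gamma_N$ gives $b_H\le\max\{\Gamma_Nm,\Gamma_N^2\}$. This proves the last claim of the lemma. It also shows that $N\int\ell\,d(F_H+F_L)\le C\sigma^2$.

\emph{Step 2: cancelling the start.} Let $\omega=(\tau,d,s)$ have start $u$. Let $\mathcal D_\omega$ be the set of $L$ requests that book after $\tau$ and start in $(u,u+\ell(d)]$. Then $\eta_L(\mathcal D_\omega)=m$. Put
\[
\phi_1(\omega,\omega')=-\ind\{\omega'\in\mathcal D_\omega\}/m.
\]
Let $u'$ and $s'$ be the start and stay of a request drawn from $\eta_L/m$ on $\mathcal D_\omega$. The residual left by $\phi_1$ is $\varrho_1+f$, where
\[
\varrho_1(t)=\ind\{u\le t\}-\Pr(u'\le t),\qquad f(t)=\Pr(u'+s'\le t)-\ind\{u+s\le t\}.
\]
The function $\varrho_1$ takes values in $[0,1]$ and is supported on $[u,u+\ell(d)]$. Integrating over $\tau$ first, we find that $\int\varrho_1(t)^2\,d\eta$ and $m^2\int\phi_1(\cdot,\omega')^2\,d\eta$ are both at most $N\int\ell\,d(F_H+F_L)\le C\sigma^2$.

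The function $f$ is bounded by 1, has total variation at most 2, and is supported on $[u+1,u+\bar s+1/4]$. It remains to cancel it.

\emph{Step 3: cancelling the departures.} Put $\varepsilon=m/N$. Let $\psi$ be the probability density on $[-1/4,1/4]$ that is proportional to $1/(\varepsilon^2+t^2)$. Let $G$ be the law of the stay among $L$ requests with lead times of at most $1/4$. Define
\[
U=\sum_{i\ge0}(G*\psi)^{*i},\qquad\chi=-\psi*U*df,\qquad\phi_2(\omega,\omega')=\frac{\chi(u')\,\ind\{d'\le1/4\}}{NF_L(1/4)},
\]
where $u'$ and $d'$ are now the start and lead time of $\omega'$. Set $\phi=\phi_1+\phi_2$. The function $\chi$ vanishes before $u+3/4$, so $\phi_2$ affects only requests that book after $\tau$.

Let $\bar G(z)=G((z,\infty))\ind\{z\ge0\}$. The kernel $\phi_2$ adds $\bar G*\chi$ to the residual. Since $\bar G*df=f-G*f$ and $f=U*(f-G*\psi*f)$, we get $\varrho_\omega=\varrho_1+\varrho_2$, where
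\[
\varrho_2=f+\bar G*\chi=U*(f-\psi*f).
\]
The law $G*\psi$ is supported on $[3/4,\bar s+1/4]$, so $U$ gives mass at most 1 to any interval of length $1/2$. Hence $|\varrho_2|\le C$ and $|\chi|\le2\sup\psi\le C/\varepsilon$. This proves the uniform bounds on $\varrho$ and $\phi$.

Changing $\tau$ translates $\chi$ and $\varrho_2$. So the remaining integrals in the lemma are $O(m\log N)$, provided that
\begin{equation}\label{e:L2}
\int\chi^2\,dt\le C\varepsilon^{-1}\log(1/\varepsilon)\qquad\text{and}\qquad\int\varrho_2^2\,dt\le C\varepsilon\log(1/\varepsilon).
\end{equation}

\emph{Step 4: proof of \eqref{e:L2}.} Multiply the $i$th term of $U$ by $r^i$, where $r\in(1/2,1)$. The sums are locally finite, so by Fatou's lemma it suffices to prove \eqref{e:L2} uniformly in $r$. With $w=r\hat G\hat\psi$, the Fourier transforms satisfy
\[
|\hat\chi(\xi)|=\frac{|\xi\hat f\hat\psi|}{|1-w|},\qquad|\hat\varrho_2(\xi)|=\frac{|\hat f|(1-\hat\psi)}{|1-w|},\qquad|\hat f|\le\min\{C,2/|\xi|\}.
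\]

Put $\xi_0=1/(\bar s+1)$. I need three facts about $\psi$, the last of them only for $|\xi|\ge\xi_0$:
\begin{equation}\label{e:psi}
|\hat\psi|\le\frac C{\varepsilon|\xi|},\qquad1-\hat\psi\le C\min\{\varepsilon|\xi|,1\},\qquad1-\hat\psi^2\ge c\min\{\varepsilon|\xi|,1\}.
\end{equation}
The first holds because $\psi$ has total variation $O(1/\varepsilon)$. The second holds because $\psi$ is at most twice the Cauchy density, whose transform is $e^{-\varepsilon|\xi|}$. For the third, note that $\psi$ is within $O(\varepsilon)$ of that density in $L^1$. This settles the range $|\xi|\ge1/\varepsilon$, and it shows that $\hat\psi\ge-1/2$. For $\xi_0\le|\xi|\le1/\varepsilon$, restrict the integral $1-\hat\psi=\int(1-\cos\xi t)\psi(t)\,dt$ to $\xi_0/8\le|\xi|t\le\xi_0/4$. There $\psi(t)\ge\varepsilon\xi^2/(2\pi)$, so $1-\hat\psi\ge c\varepsilon|\xi|$.

For $|\xi|\le\xi_0$, the support of $G*\psi$ gives $|1-w|\ge|\operatorname{Im}w|\ge c|\xi|$. So $|\hat\chi|\le C$ and $|\hat\varrho_2|\le C\varepsilon$ in this range.

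For larger $|\xi|$, consider the nonnegative function
\[
P=\frac{1-|w|^2}{|1-w|^2}=1+2\operatorname{Re}\sum_{i\ge1}w^i.
\]
The transform of $\mathsf k(\xi)=(4\sin(\xi/4)/\xi)^2$ is supported on $[-1/2,1/2]$. Each $w^i$ is the transform of a measure supported on $[3/4,\infty)$. Hence $\int\mathsf k(\xi-\xi_1)P(\xi)\,d\xi=\int\mathsf k$ for every $\xi_1$. It follows that $P$ has integral at most $C$ on every unit interval. Since $|1-w|^{-2}\le P/(1-\hat\psi^2)$, the bounds \eqref{e:psi} give, for $|\xi|\ge\xi_0$,
\[
|\hat\chi|^2\le CP\min\Big\{\frac1{\varepsilon|\xi|},\frac1{\varepsilon^2\xi^2}\Big\},\qquad|\hat\varrho_2|^2\le CP\min\Big\{\frac\varepsilon{|\xi|},\frac1{\xi^2}\Big\}.
\]
Summing over unit intervals and applying Plancherel's theorem proves \eqref{e:L2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:cwl}]
The hypothesis implies that $m\ge A_0\log^2N$. The integral of a deterministic function against $M$ is a martingale in the booking time. Its predictable variance is at most the $\eta$-integral of the function's square.

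Put $p_0=q-3m/(N\rho_L)$ and $v(\omega')=\int\phi(\omega,\omega')\,M(d\omega)$. By Lemma \ref{l:kernel}, $\E v(\omega')^2\le C/(A_0\log N)$. If $A_0$ is large, Bernstein's inequality gives
\[
\Pr\big(|v(\omega')|>\min\{q,1-q\}/2\big)\le N^{-20}.
\]
Outside this event $p=p_0+v$, and we always have $|p-p_0-v|\le|v|$. By the Cauchy--Schwarz inequality, the integral of $|p-p_0-v|$ against $\eta_L$, over booking times in $[0,N]$, has mean $O(N^{-8})$. So it is at most 1 with high probability.

In that case, Fubini's theorem gives, for all $t\le N$,
\[
\Big|X(t)-\bar X(t)-\int\varrho_\omega(t)\,M(d\omega)\Big|\le1,\qquad\text{where }\bar X(t)=\int\ind_\omega(t)\,(\eta_H+p_0\eta_L)(d\omega).
\]
The function $\bar X$ is $O(N)$-Lipschitz and is at most $N-3m$. Since lead times have finite mean, $\int_0^\infty(N-3m-\bar X)\,dt=O(N)$.

By Lemma \ref{l:kernel} and Bernstein's inequality, $|\int\varrho_\omega(t)\,M(d\omega)|\le m$ at every multiple $t$ of $1/N$ in $[0,N]$, with high probability. Also with high probability, at most $\log^2N$ requests start or end between consecutive multiples. On the intersection of these events, $|X-\bar X|\le2m$ throughout $[0,N]$. Now apply Lemma \ref{l:plan}.
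\end{proof}

\begin{proof}[Proof of Proposition \ref{p:static}]
Select every $H$ request, and select each $L$ request with probability $q$. Accept a selected request if it fits, and call it \emph{blocked} otherwise. The number $X(t)$ of selected requests that contain $t$ is Poisson, and its mean increases to $N$. The selected starts form a Poisson process, and so do the selected ends. Doob's inequality thus gives $\E\sup_{[i,i+1)}|X-\E X|\le C\sqrt N$ for every integer $i\ge0$.

Call a time \emph{full} if $N$ accepted jobs contain it. Every blocked job contains a full time, and a full time $t$ lies in exactly $X(t)-N$ blocked jobs. Cut $[i,i+1)$ at all starts and ends. Pick one time from the first full piece and one from the last, if there are any. A job has length at least 1, so if it contains a full time in $[i,i+1)$, then it contains one of these two. Hence jobs are blocked at rate $O(\sqrt N)$.

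Both $Z(t)$ and $Y(t)-(N-X(t))$ are at most the number of blocked jobs that contain $t$. So $\Avg(Y+Z)=O(\sqrt N)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:ledger}]
The $L_j$ requests that start in $(u,u+\Delta_j]$ book after time $u-x_j$. So it suffices to check that the entries behind this cell's quota are known by then. Recall that $x_j\le w_j$ and that the holds are known in advance.
\begin{itemize}
\item For $1\le j<J$, an $H_j$ job that starts by $u+w_j$ books before $u-w_j$. The same holds for early jobs when $j=0$.
\item An $H_J$ entry dated $u$ or earlier belongs to a job that starts by $u-x_J$.
\item A job that ends by $u+w_0$ starts by $u+w_0-1$, which is before $u-x_0$.
\item A deposit in ledger $j$ dated $u$ or earlier depends on earlier quotas and on $L_{j-1}$ requests that start by $u$. Their lead times are at least $x_j$.
\end{itemize}
Thus the rule is online, and it does not read the stay of the request at hand. The expected number of dummies that end after time 0 is $O(N)$, because lead times have finite mean. Finally, each start, end, hold, withdrawal, deposit, and postdated entry preserves \eqref{e:ledger}.
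\end{proof}

\begin{proof}[Proof of Proposition \ref{p:later}]
All union bounds below are over $O(N^3)$ events.

\emph{Step 1: unused quota.} The unused quota of a stage-$j$ cell is at most $\Phi=(\lceil\kappa n_j\rceil-\Pi)^+$, where $\Pi$ is the number of $L_j$ requests that start in the cell. The variables $\Pi$ are independent and Poisson with mean $n_j$. Fix $\vartheta>0$ with $1-e^{-\vartheta}>\kappa\vartheta$. For large $n$,
\begin{equation}\label{e:short}
\E e^{\vartheta\Phi}\le1+\exp\big(\vartheta\lceil\kappa n_j\rceil-n_j(1-e^{-\vartheta})\big)\le1+e^{-cn_j}.
\end{equation}
So $\Pr(\Phi>0)\le\E\Phi\le\E\Phi^2\le Ce^{-cn_j}$, with constants that do not depend on $n$. Since $n_J=n\log N$, nothing is discarded by time $N+1$, with high probability.

\emph{Step 2: lower bounds.} For $j\ge1$, the process $V_j$ is the difference of independent Poisson processes with rates $N(h_j+e_j)$ and $Nh_j$. Its exponential martingale and \eqref{e:scales} give
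\[
\Pr\big(V_j(v,v+z]<0\text{ for some }z\ge w_j\big)\le\exp\big(-Nw_j(\sqrt{h_j+e_j}-\sqrt{h_j})^2\big)\le N^{-cA}.
\]
Take $A$ large. With high probability, this event occurs at no cell endpoint $v\le N+1$ of any stage $j\ge1$.

Let $v\le t$ be the last date at which ledger $j$ issued a positive quota. Then $B_j(t)\ge R_j(v)+V_j(v,t]$. For $j<J$, this is nonnegative: use the definition of $R_j$ if $t-v\le w_j$, and the event just excluded otherwise. If there is no such date, then $B_j(t)\ge V_j(0,t]$. For $j<J$, this is at least $-R_j(0)$, and it is nonnegative once $t\ge w_j$. This proves (b).

For $j=J$, the same argument shows that $-B_J(t)$ is at most the number of $H_J$ entries dated in $(t-w_J,t]$. So $D(t)$ and $D(t)-B_J(t)$ are both at most the number of $H_J$ starts in $(t-2w_J,t]$. Each such window lies in one of $O(N^2)$ fixed windows of length $4w_J$. By \eqref{e:scales}, their counts are Poisson with mean $O(\theta^J\log N)$. If $a>b$, this mean is at most $N^{-c}$, so a constant $K$ bounds all the counts with high probability. If $a=b$, a multiple of $\log N$ does. This proves (a).

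\emph{Step 3: upper bounds.} Let $u$ be a stage-$j$ cell endpoint. Let $v\le u$ be the last endpoint at which the quota was below its cap. (For $j\ge1$, time 0 is such an endpoint.) Then $B_j(v)\le R_j(v)$, and hence
\begin{equation}\label{e:back}
B_j(u)\le R_j(v)+V_j(v,u]+(\text{deposits in }(v,u])-\kappa Nl_j(u-v).
\end{equation}
Let $z$ attain the maximum in $R_j(v)$, with $z=0$ if $j=J$. If $v+z>u$, then $R_j(v)+V_j(v,u]=-V_j(u,v+z]\le R_j(u)$. Otherwise, $R_j(v)+V_j(v,u]=V_j(v+z,u]$.

A stage-$j$ cell contains at most $n_j/(\zeta n_{j-1})+1$ endpoints of stage $j-1$, and this is at most $\kappa n_j/2$ for large $n$. Splitting the last term of \eqref{e:back} in half therefore gives $B_j(u)\le R_j(u)+S_j(u)+S_j'(u)$, where
\[
S_j(u)=\sup_{0\le v\le u}\Big(V_j(v,u]-\frac\kappa2Nl_j(u-v)\Big),\qquad S'_j(u)=\max_{k\ge0}\sum_{i=1}^k(\Phi_i-1).
\]
Here $\Phi_1,\Phi_2,\dots$ belong to the stage-$(j-1)$ cells that end by $u$, latest first.

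By the gambler's ruin formula, $\Pr(R_j(u)\ge k)\le(h_j/(h_j+e_j))^k$. So $\E R_j(u)\le h_j/e_j\le C\theta^j$. The process inside $S_j$ has drift at most $-\kappa Nl_j/4$, and its variance rate is $N(2h_j+e_j)\le C\theta^jNl_j$. Kingman's bounds and \eqref{e:short} thus give
\[
\E S_j(u)\le C\theta^j\qquad\text{and}\qquad\E S_j'(u)\le Ce^{-cn_{j-1}}.
\]
The same bounds show that all three variables have exponential tails, uniformly in $j$, $u$, and $N$.

For $t\in[u+\Delta_j,u+2\Delta_j)$, the sum $B_j(t)+Q_j(t)$ is at most $B_j(u)$ plus the holds and deposits dated in $(u,u+2\Delta_j]$. In the first cell, it is at most the holds and deposits alone. The holds in two cells are Poisson with mean at most $Cn_j\theta^j$. The deposits in two cells have mean at most $Cn_je^{-cn_{j-1}}$. This proves the bound on the expectation.

These deposits never exceed $C(n_j+n_{j-1})=O(\log N)$. So the exponential tails and Step 2 prove (c).
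\end{proof}

\begin{proof}[Proof of Proposition \ref{p:first}]
Ledger 0 is fed by the ends of jobs that the plan itself selected. The main task is to show that these ends keep arriving at a nearly constant rate.

\emph{Step 1: concentration.} Call the initial dummies and the selected $L_j$ requests \emph{managed}. Let $\mathcal A$ be the counting measure of their starts. Take the right-continuous version of $g$, let $s_0$ be its mean, and define
\[
\mu(t)=\int g(t-u)\,\mathcal A(du),\qquad\tilde X(t)=\int g(s)\,\mathcal A(t-s,t]\,ds.
\]
Condition on everything except the stays of the initial dummies and of the $L_j$ requests. Reveal these stays in booking order, with the initial dummies first. By Lemma \ref{l:ledger}, each selection depends only on stays revealed earlier. So Bernstein's inequality applies to the number of managed ends in an interval $I$, whose compensator is $\int_I\mu$. It also applies to the number of managed jobs in service at $t$, whose compensator is $\tilde X(t)$. In each case the compensator bounds the predictable variance.

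The other selected jobs form a stationary Poisson process. The mean number of them in service is $N(\rho_H+(q\lambda_L-\alpha)s_0)=N(1-\alpha s_0)$.

Let $\mathcal G$ be the part of $\mathcal G_1$ on which each count below is within $N^{2/3}$ of its mean or compensator:
\begin{itemize}
\item the numbers of managed and unmanaged jobs in service, at each time in $[0,N+1]$;
\item the numbers of managed ends, unmanaged ends, early starts, and holds, in each subinterval of $[0,N+1]$ of length at most 1;
\item the number of initial dummies that start in each subinterval of $(-\bar s,0]$.
\end{itemize}
This event has high probability. Indeed, with high probability all the compensators are $O(N)$, and no step of a grid of mesh $1/N$ contains more than $\log^2N$ starts, ends, or holds. Bernstein's inequality on this grid then gives the claim. On $\mathcal G$, we have $|B_{\rm open}|\le CN^{2/3}$.

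\emph{Step 2: the ledger inequalities.} Choose $\epsilon>0$ with $3\epsilon\le\alpha/2$ and $\alpha+3\epsilon\le\kappa l_0$. Put
\[
S_0(u)=\sup_{0\le v\le u}\big(V_0(v,u]-(\alpha+2\epsilon)N(u-v)\big).
\]
The argument at \eqref{e:back} shows that every stage-0 endpoint $u$ satisfies
\begin{equation}\label{e:B0}
B_0(u)\le R_0(u)+S_0(u)+(B_{\rm open}-\epsilon Nu)^+.
\end{equation}
The last term covers the case in which the cap has been binding since time 0. In the other direction,
\begin{equation}\label{e:B0low}
B_0(t)\ge R_0(v)+V_0(v,t]\qquad\text{or}\qquad B_0(t)=B_{\rm open}+V_0(0,t].
\end{equation}
The first alternative holds if there is a last positive quota, at $v\le t$. The second holds if there is none.

The unmanaged ends, early starts, and holds contribute a net rate of $-N\sum_{j=1}^Je_j$ to $V_0$, and this lies in $[-\alpha N/2,0]$. So if $\mathcal G$ holds and $|\mu-\alpha N|\le\epsilon N$ on $[0,T]$, where $T\le N+1$, then
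\begin{equation}\label{e:V0}
\epsilon N(u-v)-CN^{2/3}\le V_0(v,u]\le(\alpha+2\epsilon)N(u-v)+CN^{2/3}\qquad(0\le v\le u\le T).
\end{equation}

\emph{Step 3: the rate of ends.} I claim that $|\mu-\alpha N|\le\epsilon N$ throughout $[0,N+1]$ on $\mathcal G$. Define $y$ on $[-\bar s,\infty)$ by $y(0)=0$ and $dy=\mathcal A(du)-\alpha N\,du$. Then $\mu(t)-\alpha N=\int g(t-u)\,dy(u)$. Since $g$ has bounded variation, integration by parts gives
\begin{equation}\label{e:osc}
|\mu(t)-\alpha N|\le C\sup_{u,u'\in[t-\bar s,\,t-1]}|y(u)-y(u')|.
\end{equation}
On $[-\bar s,0]$ we have $|y|\le N^{2/3}$, so the claim holds on $[0,1]$.

Suppose that it holds on $[0,T]$, where $1\le T\le N+1$. By \eqref{e:B0}--\eqref{e:V0}, we have $|B_0|+Q_0\le CN^{2/3}$ on $[0,T-w_0]$. Identity \eqref{e:ledger} and Proposition \ref{p:later} then give $|X-N|\le CN^{2/3}$ there. By the definition of $\mathcal G$, it follows that
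\[
y(t)-\int g(s)\,y(t-s)\,ds=\tilde X(t)-\alpha Ns_0=O(N^{2/3})\qquad(0\le t\le T-w_0).
\]
Move the part of the integral with $s>t$ to the right side. Then $y$ solves a renewal equation on $[0,T-w_0]$ whose forcing term $\tilde f$ is $O(N^{2/3})$. Stone's decomposition gives
\[
y(t)=\frac1{s_0}\int_0^t\tilde f+O(N^{2/3}).
\]
So $y$ oscillates by $O(N^{2/3})$ on every subinterval of $[-\bar s,T-w_0]$ of length at most $\bar s$. By \eqref{e:osc}, $|\mu-\alpha N|\le CN^{2/3}\le\epsilon N$ on $[0,T+1-w_0]$. None of these constants depends on $T$, so the claim follows by induction.

Thus \eqref{e:V0} holds with $T=N+1$. In particular, $V_0(v,t]\ge|B_{\rm open}|$ whenever $t-v\ge w_0$. By \eqref{e:B0low} and the definition of $R_0$, we get $B_0\ge0$ on $[1,N]$.

\emph{Step 4: the mean balance.} Fix an endpoint $u\le N$ and a number $z\ge0$. For each integer $k\ge1$, consider the intervals $(u-k/N,u]$ and $(u,u+k/N]$, truncated to $[0,N+1]$. On $\mathcal G$, each of the four counts that make up $V_0$ has compensator $O(k)$ on these intervals. By Bernstein's inequality, the probability that $\mathcal G$ holds and one of these counts deviates from its compensator by more than $(\epsilon k+z)/4$ is at most $Ce^{-c(k+z)}$. The sum over $k$ is at most $Ce^{-cz}$.

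Suppose that $\mathcal G$ holds and no such deviation occurs. By Step 3, the compensator of $V_0$ has slope between $2\epsilon N$ and $(\alpha+\epsilon)N$. Each count is monotone in its interval, so we may round interval lengths to multiples of $1/N$ at a cost of $O(1)$. It follows that $R_0(u)$ and $S_0(u)$ are at most $z+C$. Hence $\E\big(\ind_{\mathcal G}(R_0(u)+S_0(u))\big)\le C$.

Finally, let $t\in[1,N]$ lie in $[u,u+\Delta_0)$. The last term of \eqref{e:B0} vanishes on $\mathcal G$. The sum $B_0(t)+Q_0(t)$ exceeds $B_0(u)$ by at most $\lceil\kappa n\rceil$ plus the number of requests and dummies that end in this cell. That number has bounded mean, because $\Delta_0=O(1/N)$.
\end{proof}

\end{document}
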